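\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue]{hyperref}
\usepackage{geometry}

\def \cA{\mathcal{A}}
\def \cE{\mathcal{E}}
\def \cK{\mathcal{K}}
\def \cL{\mathcal{L}}
\def \cS{\mathcal{S}}
\def \cT{\mathcal{T}}
\def \P{\mathsf P}
\def \E{\mathsf E}
\def \R{\mathbb{R}}
\def \CC{\mathbb{C}}
\def \ud{\mathrm{d}}
\def \e{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title[A series solution for the exponential of a Brownian bridge]{A series solution of the stopping problem \\ for the exponential of a Brownian bridge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
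Let $X$ be a Brownian bridge pinned at zero at time one. Ernst and Shepp asked for the solution of the stopping problem
\[
\sup_{0\le\tau\le 1}\E[\e^{X_\tau}].
\]
De Angelis and Milazzo characterised the optimal boundary through a nonlinear integral equation and left open whether an explicit solution exists. We give one in series form. The boundary and the value function are expanded in powers of $\sqrt{1-t}$, with coefficients generated by a rational recursion from the constant $0.8399\ldots$ of Shepp's linear problem. We prove that both series converge on the whole time interval and we bound the truncation error for the boundary.

For an arbitrary pinning time $T$ we show that the boundary is a real analytic function of $\sqrt{T-t}$, up to and including $t=T$, and that it equals the Mittag-Leffler sum of the same series. We also find its asymptote as $T-t\to\infty$.
\end{abstract}

\maketitle

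\section{Introduction}

One of the few stopping problems with a finite horizon that can be solved exactly is the maximisation of the mean of a stopped Brownian bridge. Shepp \cite{shepp} showed that, for a bridge pinned at zero at time one, it is optimal to stop on reaching the curve $t\mapsto\alpha\sqrt{1-t}$, where $\alpha=0.8399\ldots$. Exact solutions were later found for some other gain functions by Ekstr\"om and Wanntorp \cite{EW}, and for other bridges by D'Auria and Ferriero \cite{DF} and by Hobson and Liu \cite{HL}. In each case a scaling property reduces the free boundary problem to an ordinary differential equation.

With the sale of a bond in mind, Ernst and Shepp \cite{ES} proposed the gain $\e^x$, for which this reduction fails. Their problem was studied by De Angelis and Milazzo \cite{DM}, whose paper is the closest to ours. Its main conclusions are that the optimal boundary $b$ is continuous and non-increasing, that the value function $v$ is $C^1$ before the pinning time, and that $b$ is the unique solution of a nonlinear Volterra equation. The boundary is then computed by an iteration whose convergence is observed numerically. In the last remark of \cite{DM} a two-parameter curve is fitted to the output, and the existence of an explicit solution is left as an open question.

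Later work has extended the implicit description and refined the regularity theory. Azze, D'Auria and Garc\'ia-Portugu\'es \cite{ADG} obtain an integral equation for an Ornstein--Uhlenbeck bridge with linear gain. For general diffusions, De Angelis and Stabile \cite{DS} give conditions for a locally Lipschitz boundary, and De Angelis and Lamberton \cite{DL} pass from Lipschitz continuity to $C^1$ regularity before the terminal time; see \cite{F75} for smoothness by PDE methods. At the terminal time, Christensen and Fischer \cite{CF} find the leading term of the boundary in a class of Brownian problems. As far as we know, no explicit solution of the problem of Ernst and Shepp has been given, nor a proof that its boundary is analytic.

Our main result (Theorem \ref{thm:main}) is that, for all $t\in[0,1)$ and $x\le b(t)$,
\begin{equation}\label{eq:intro}
b(t)=\sum_{n\ge0}\beta_n(1-t)^{\frac{n+1}2},\qquad
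v(t,x)=1+\sum_{n\ge1}a_n(1-t)^{\frac n2}\phi_n\Big(\frac{x}{\sqrt{1-t}}\Big).
\end{equation}
The $\phi_n$ are explicit Gaussian integrals. The numbers $a_n$ and $\beta_n$ are rational functions of $\alpha$, each obtained in finitely many steps from \eqref{eq:rec}. With $s=1-t$, the first terms are
\[
b(t)=\alpha s^{1/2}+\frac{1-\alpha^2}{2}\,s+\frac{\alpha(2\alpha^2-1)}{12}\,s^{3/2}+\frac{\alpha^2(3-2\alpha^2-2\alpha^4)}{48(1+\alpha^2)}\,s^2+\cdots.
\]
This answers the question in \cite{DM} in the sense of convergent series. We do not claim a finite closed form.

We also treat every pinning time $T$. The boundary is real analytic in $\sqrt{T-t}\in[0,\infty)$ and is recovered from the same numbers $\beta_n$ by Mittag-Leffler summation (Theorem \ref{thm:global}). Moreover, $b(t)=\frac12(T-t+1)+o(1)$ as $T-t\to\infty$ (Proposition \ref{prop:asym}). It follows from these results that the curve fitted in \cite{DM} is never exact and that, unlike Shepp's boundary, $b$ is not concave when $T$ is large.

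Expansions in the square root of time are classical for the Stefan problem (see, e.g., Tao \cite{tao}), and it is not hard to write down \eqref{eq:intro} formally. The difficulty is to prove convergence on all of $[0,1]$. For this we turn the recursion into a quadratic one, which we estimate in a Gaussian $L^2$ space with explicit constants. The numerical input is a short table that can be checked with a calculator. Analyticity of Stefan boundaries at positive times is also classical \cite{F76}. Our proof for general $T$ uses a dilation of time as a complex parameter, an idea that we take from Angenent \cite{ang}.

Section \ref{sec:PF} sets up the problem. The series are constructed in Section \ref{sec:series}, their convergence is proved in Section \ref{sec:conv}, and they are identified with $b$ and $v$ in Section \ref{sec:ver}. Section \ref{sec:global} deals with arbitrary pinning times, and Section \ref{sec:num} collects numerical consequences.

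\section{Problem formulation}\label{sec:PF}

Let $W$ be a standard Brownian motion with its augmented natural filtration, and let $T>0$. Under $\P_{t,x}$, the Brownian bridge pinned at $X_T=0$ solves
\[
\ud X_u=-\frac{X_u}{T-u}\,\ud u+\ud W_u,\qquad u\in[t,T),\quad X_t=x.
\]
Its generator is $\cL:=\frac12\partial_{xx}-\frac{x}{T-t}\partial_x$. We denote the bridge of unit length started at $z$ by
\[
\xi^z_u:=(1-u)\Big(z+\int_0^u\frac{\ud W_r}{1-r}\Big),\quad u\in[0,1),\qquad \xi_1^z:=0,
\]
and recall that $\sup_u|\xi^z_u|$ has all exponential moments. The standard normal density and distribution function are $\varphi$ and $\Phi$.

\subsection{The stopping problem}
The value function is
\begin{equation}\label{eq:v}
v(t,x):=\sup_{t\le\tau\le T}\E_{t,x}\big[\e^{X_\tau}\big],\qquad (t,x)\in[0,T)\times\R,
\end{equation}
where $\tau$ ranges over stopping times. The problem of Ernst and Shepp is the case $T=1$. In the variables $\eps=\sqrt{T-t}$ and $z=x/\eps$, Brownian scaling gives
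\begin{equation}\label{eq:U}
v(t,x)=U(\eps,z):=\sup_{0\le\tau\le1}\E\big[\e^{\eps\xi^z_\tau}\big].
\end{equation}
By dominated convergence $U$ is finite and continuous, and $\tau=1$ gives $U\ge1$. The function $\e^{-\eps z}U(\eps,z)=\sup_\tau\E[\exp(\eps(\xi^0_\tau-\tau z))]$ is non-increasing in $z$. Hence, as in \cite{DM}, there is a threshold $B_*(\eps)\in[0,\infty]$ such that
\[
U(\eps,z)>\e^{\eps z}\iff z<B_*(\eps).
\]
The optimal boundary is
\[
b(t):=\sqrt{T-t}\;B_*\big(\sqrt{T-t}\big),\quad t<T,\qquad b(T):=0.
\]
By the general theory for continuous non-negative gain processes with integrable supremum \cite[Appendix D]{KS}, the Snell envelope of $\e^{X}$ is $v(u,X_u)$, and $\inf\{u\ge t:X_u\ge b(u)\}$ is the smallest optimal stopping time.

\begin{remark}
Our proofs do not rely on the results of \cite{DM}. Several arguments in its preprint version use an identity in law, numbered (2.4) there, which holds for one-dimensional marginals but not for processes, because the covariances differ. For this reason we derive the integral representation of \cite{DM} again in Lemma \ref{lem:repr}.
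\end{remark}

\section{Construction of the series}\label{sec:series}

Set $\cA:=\partial_{zz}-z\partial_z$ and $\cE:=\eps\partial_\eps$. In the variables $(\eps,z)$ we have
\begin{equation}\label{eq:gen}
\partial_t+\cL=\frac{1}{2\eps^2}(\cA-\cE).
\end{equation}
For integers $m\ge1$ define the entire functions
\[
F_m(z):=\int_0^\infty\lambda^{m-1}\e^{\lambda z-\lambda^2/2}\,\ud\lambda .
\]
Then $F_1=\Phi/\varphi$, $F_2=1+zF_1$ and
\begin{equation}\label{eq:F}
F_m'=F_{m+1},\qquad F_{m+2}=zF_{m+1}+mF_m,\qquad \cA F_m=mF_m.
\end{equation}
Shepp's constant $\alpha=0.839923675\ldots$ is the positive root of $\alpha=(1-\alpha^2)F_1(\alpha)$, that is, of $\alpha F_2(\alpha)=F_1(\alpha)$. We put
\[
\phi_m:=F_m/F_m(\alpha),\qquad r_m:=\phi_m'(\alpha),\qquad \kappa_m:=r_m-\alpha .
\]
By \eqref{eq:F},
\begin{equation}\label{eq:r}
\phi_m'=r_m\phi_{m+1},\qquad r_1=\frac1\alpha,\qquad r_{m+1}=\alpha+\frac{m}{r_m}.
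\end{equation}
In particular $r_2=2\alpha$, $r_3=\alpha+1/\alpha$ and $r_4=\alpha(4+\alpha^2)/(1+\alpha^2)$.

Consider formal power series in $\eps$,
\begin{equation}\label{eq:VB}
V(\eps,z)=1+\sum_{n\ge1}a_n\eps^n\phi_n(z),\qquad B(\eps)=\sum_{n\ge0}\beta_n\eps^n,\qquad a_1=\beta_0=\alpha .
\end{equation}
For any coefficients we have $\cE V=\cA V$. We choose them so that value matching and smooth fit hold:
\begin{equation}\label{eq:fit}
V(\eps,B(\eps))=\e^{\eps B(\eps)},\qquad \partial_zV(\eps,B(\eps))=\eps\,\e^{\eps B(\eps)}.
\end{equation}
Compositions with $B$ are defined by Taylor expansion at $z=\alpha$, and $[\eps^n]$ extracts the coefficient of $\eps^n$.

\begin{proposition}\label{prop:rec}
Exactly one pair of series \eqref{eq:VB} satisfies \eqref{eq:fit}. For $n\ge1$, let
\[
G_n(\eps,z):=\e^{\eps z}-1-\sum_{k=1}^na_k\eps^k\phi_k(z),\qquad B_n(\eps):=\sum_{k=0}^{n-1}\beta_k\eps^k .
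\]
Then
\begin{equation}\label{eq:rec}
\begin{aligned}
a_{n+1}&=[\eps^{n+1}]\,G_n(\eps,B_n(\eps)),\\
\beta_n&=\frac{1}{2\alpha}\Big([\eps^{n+1}]\,\partial_zG_n(\eps,B_n(\eps))-r_{n+1}a_{n+1}\Big).
\end{aligned}
\end{equation}
All the coefficients belong to $\mathbb Q(\alpha)$.
\end{proposition}

\begin{proof}
We have $V-\e^{\eps z}=\eps D(z)+O(\eps^2)$ with $D(z)=\alpha\phi_1(z)-z$. By \eqref{eq:r}, $D(\alpha)=D'(\alpha)=0$ and $D''(\alpha)=2\alpha$, so \eqref{eq:fit} holds up to order $\eps$. At order $\eps^{n+1}$ the only new unknowns are $a_{n+1}$ and $\beta_n$. They enter the first equation through $a_{n+1}+D'(\alpha)\beta_n$ and the second through $r_{n+1}a_{n+1}+D''(\alpha)\beta_n$. This gives \eqref{eq:rec}. The last claim follows from $\phi_k^{(j)}(\alpha)=r_k\cdots r_{k+j-1}\in\mathbb Q(\alpha)$.
\end{proof}

\subsection{Reduction to a quadratic recursion}
Formula \eqref{eq:rec} contains derivatives of $\phi_k$ of arbitrarily high order, which makes it unsuitable for estimates. We therefore move the boundary to the fixed point $\alpha$ and normalise the spatial derivative there. Define
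\[
h(\eps,z)=\sum_{n\ge0}h_n(z)\eps^n:=\eps^{-1}\e^{-\eps B(\eps)}\,\partial_zV\big(\eps,z+B(\eps)-\alpha\big).
\]
Then $h_0=\phi_2$, and every $h_n$ belongs to the space $\cS$ of finite real linear combinations of $\phi_2,\phi_3,\ldots$. For $k\ge1$ let
\[
P_k:=(k-1)\beta_k,\qquad Q_k:=k\beta_{k-1}.
\]

\begin{lemma}\label{lem:h}
For $n\ge1$ we have $h_n(\alpha)=0$, $h_n'(\alpha)=2\beta_n$ and
\begin{equation}\label{eq:h}
(n+2-\cA)h_n=f_n:=\sum_{j=0}^{n-1}\big(P_{n-j}h_j'-Q_{n-j}h_j\big).
\end{equation}
\end{lemma}

\begin{proof}
Applying $\cE$ to the first equation in \eqref{eq:fit} and using the second gives $(\cE V)(\eps,B)=\eps B\e^{\eps B}$. Since $\cE V=\cA V$, we get
\begin{equation}\label{eq:Vzz}
\partial_{zz}V(\eps,B)=2\eps B\e^{\eps B}.
\end{equation}
Thus $h(\eps,\alpha)=1$ and $\partial_zh(\eps,\alpha)=2B$. Next, $\cE\partial_zV=(\cA-1)\partial_zV$ and the chain rule yield
\[
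\cE h+\big(2+\cE(\eps B)\big)h=\cA h+(\cE B-B+\alpha)\,\partial_zh .
\]
Here $\cE(\eps B)=\sum_{k\ge1}Q_k\eps^k$ and $\cE B-B+\alpha=\sum_{k\ge1}P_k\eps^k$, so \eqref{eq:h} is the coefficient of $\eps^n$.
\end{proof}

As $P_1=0$, induction shows that $f_n$ and $h_n$ have the form
\[
f_n=\sum_{m=2}^{n+1}c_{n,m}\phi_m,\qquad h_n=\sum_{m=2}^{n+1}c_{n,m}\frac{\phi_m-\phi_{n+2}}{n+2-m}.
\]
The condition $h_n'(\alpha)=2\beta_n$ is then a linear equation for $\beta_n$. The first step gives $f_1=-\alpha\phi_2$, $h_1=\alpha(\phi_3-\phi_2)$ and
\begin{equation}\label{eq:h01}
h_0'=2\alpha\phi_3,\qquad h_1'=(1+\alpha^2)\phi_4-2\alpha^2\phi_3 .
\end{equation}
The first four steps give the following values, with errors below $10^{-6}$:
\begin{equation}\label{eq:table}
\begin{array}{c|c|c|rrrr}
n& r_{n+2}&\beta_n&c_{n,2}&c_{n,3}&c_{n,4}&c_{n,5}\\ \hline
1&2.030508&0.147264&-0.839924&&&\\
2&2.317386&0.028763&0.410944&-0.657154&&\\
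3&2.566006&0.005116&-0.011490&0.281183&-0.330323&\\
4&2.788477&0.000683&-0.005288&0.001919&0.123483&-0.132470
\end{array}
\end{equation}

\section{Convergence of the series}\label{sec:conv}

Let $R$ be the radius of convergence of $B$. To cover the problem of Ernst and Shepp we need to reach $\eps=1$, and the next theorem does so.

\begin{theorem}\label{thm:conv}
With $R_0:=1.003$ we have
\begin{equation}\label{eq:conv}
\sum_{n\ge5}(n+1)|\beta_n|R_0^n\le0.06 .
\end{equation}
In particular, $R>1$.
\end{theorem}

We prepare the proof with three lemmas. Write
\[
\langle f,g\rangle:=\int_{-\infty}^\alpha f(z)g(z)\,\e^{(\alpha^2-z^2)/2}\,\ud z,\qquad \|f\|:=\langle f,f\rangle^{1/2},\qquad \nu_n:=\|f_n\|,
\]
and
\[
\mu_m:=\sqrt{m-\tfrac12},\qquad \Delta_{k,m}:=\big[2\mu_k\mu_m(\mu_k+\mu_m)^3\big]^{-1/2}.
\]

\begin{lemma}\label{lem:phi}
For $m\ge1$ we have $\|\phi_m\|\le(2\mu_m)^{-1/2}$ and $\kappa_m\ge\mu_m-\alpha/2$. For $1\le k<m$ we have $\phi_k\ge\phi_m$ on $(-\infty,\alpha]$ and $\|\phi_k-\phi_m\|\le(m-k)\Delta_{k,m}$.
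\end{lemma}

\begin{proof}
On $(-\infty,\alpha]$ let $\tilde\phi_m:=\phi_m\e^{(\alpha^2-z^2)/4}$ and $e_m:=\e^{\mu_m(z-\alpha)}$. Both equal one at $\alpha$ and vanish at $-\infty$, and $\tilde\phi_m''=(\mu_m^2+z^2/4)\tilde\phi_m$. Hence $(\mu_m^2-\partial_{zz})(e_m-\tilde\phi_m)\ge0$, and the maximum principle gives $0\le\tilde\phi_m\le e_m$. Integrating the squares bounds $\|\phi_m\|$. Comparing the derivatives at $\alpha$ gives $r_m-\alpha/2\ge\mu_m$.

The function $D:=\tilde\phi_k-\tilde\phi_m$ vanishes at both ends and satisfies $(\mu_m^2+z^2/4-\partial_{zz})D=(m-k)\tilde\phi_k$. Therefore $D\ge0$, and then
\[
(\mu_m^2-\partial_{zz})D\le(m-k)e_k=(\mu_m^2-\partial_{zz})(e_k-e_m).
\]
So $D\le e_k-e_m$. Finally, $\int_{-\infty}^\alpha(e_k-e_m)^2\ud z=(m-k)^2\Delta_{k,m}^2$.
\end{proof}

\begin{lemma}\label{lem:energy}
For $j\ge1$ we have
\begin{equation}\label{eq:energy}
\|h_j\|\le\frac{\nu_j}{j+2},\qquad \|h_j'\|\le\frac{\nu_j}{2\sqrt{j+2}},
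\end{equation}
and
\begin{equation}\label{eq:pair}
\begin{aligned}
|\langle h_j,\phi_m\rangle|&\le\Delta_{j+2,m}\,\nu_j,&& m>j+2,\\
|\langle h_j',\phi_m\rangle|&\le\kappa_m\Delta_{j+2,m-1}\,\nu_j,&& m>j+3 .
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Functions in $\cS$ and their derivatives are bounded on $(-\infty,\alpha]$. For $f,g\in\cS$, integration by parts gives $\langle\cA f,g\rangle=f'(\alpha)g(\alpha)-\langle f',g'\rangle$. Hence
\[
\|h_j'\|^2+(j+2)\|h_j\|^2=\langle f_j,h_j\rangle\le\nu_j\|h_j\|,
\]
which implies \eqref{eq:energy}. The same formula gives
\begin{equation}\label{eq:green}
\langle(m-\cA)f,\phi_m\rangle=r_mf(\alpha)-f'(\alpha).
\end{equation}
Take $f=h_j$ in \eqref{eq:green}, once with index $m$ and once with index $j+2$, and subtract. We find
\[
(m-j-2)\langle h_j,\phi_m\rangle=\langle f_j,\phi_{j+2}-\phi_m\rangle,
\]
and Lemma \ref{lem:phi} yields the first bound in \eqref{eq:pair}. By \eqref{eq:F} and \eqref{eq:r}, $\phi_m'-z\phi_m=\kappa_m\phi_{m-1}$. Thus $\langle h_j',\phi_m\rangle=-\kappa_m\langle h_j,\phi_{m-1}\rangle$, and the second bound follows from the first.
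\end{proof}

\begin{lemma}\label{lem:beta}
For $n\ge5$,
\begin{equation}\label{eq:beta}
\begin{aligned}
(n+1)|\beta_n|\le{}&0.42\,|Q_n|+0.075\sum_{j=1}^{4}|Q_{n-j}|\nu_j\\
&+0.042\sum_{j=5}^{n-1}|Q_{n-j}|\nu_j+0.31\sum_{j=2}^{n-2}|P_{n-j}|\nu_j .
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Let $m=n+2$.

\emph{Step 1}. (The leading terms). By \eqref{eq:green}, $2\beta_n=-\langle f_n,\phi_m\rangle$ and $\langle\phi_k,\phi_m\rangle=(r_m-r_k)/(m-k)$ for $k\neq m$. We evaluate three terms of $\langle f_n,\phi_m\rangle$ exactly, using \eqref{eq:h01}:
\begin{align*}
P_n\langle h_0',\phi_m\rangle&=2\alpha(r_m-r_3)\beta_n=(2\alpha\kappa_m-2)\beta_n,\\
Q_n\langle h_0,\phi_m\rangle&=(r_m-r_2)\beta_{n-1},\\
P_{n-1}\langle h_1',\phi_m\rangle&=\Big[(1+\alpha^2)(r_m-r_4)-2\alpha^2\tfrac{n-2}{n-1}(r_m-r_3)\Big]\beta_{n-1}.
\end{align*}
Inserting the values of $r_2,r_3,r_4$, we obtain
\begin{equation}\label{eq:beta2}
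\beta_n=\theta_n\beta_{n-1}+\frac1{2\alpha\kappa_m}\bigg(\sum_{j=1}^{n-1}Q_{n-j}\langle h_j,\phi_m\rangle-\sum_{j=2}^{n-2}P_{n-j}\langle h_j',\phi_m\rangle\bigg),
\end{equation}
where
\[
\theta_n:=\frac\alpha2\Big[1-\frac2{n-1}\Big(1-\frac1{\alpha\kappa_m}\Big)\Big]>0 .
\]
The inequality $(n+1)\theta_n\le n\alpha/2$ is equivalent to $\alpha\kappa_m\ge2(n+1)/(n+3)$. This holds because Lemma \ref{lem:phi} gives $\alpha\kappa_m>1.7$ for $n\ge5$ and $\alpha\kappa_m>2$ for $n\ge8$. Hence $(n+1)\theta_n|\beta_{n-1}|\le0.42\,|Q_n|$.

\emph{Step 2}. (The two sums). We apply \eqref{eq:pair}. Since $n+1=\mu_m^2-\frac12\le\mu_m^2-\frac{\alpha^2}4$, we have $(n+1)/\kappa_m\le\mu_m+\alpha/2$. The quantity $(\mu_m+\alpha/2)\Delta_{k,m}$ decreases in $k$. It also decreases in $m\ge k$, because $(\mu+\alpha/2)/\mu$ and $(\mu+\alpha/2)/(\mu+\mu_k)^3$ both decrease for $\mu\ge\mu_k$. After multiplying \eqref{eq:beta2} by $n+1$, the coefficient of $|Q_{n-j}|\nu_j$ is therefore at most
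\[
\frac{(\mu_7+\alpha/2)\Delta_{3,7}}{2\alpha}<0.075\quad\text{if }j\ge1,\qquad
\frac{(\mu_8+\alpha/2)\Delta_{7,8}}{2\alpha}<0.042\quad\text{if }j\ge5 .
\]
With $\mu=\mu_{n+1}$ we have $(n+1)^2=(\mu^2+\frac12)^2\le\mu(\mu+\mu_4)^3$. So for $j\ge2$ the coefficient of $|P_{n-j}|\nu_j$ is at most
\[
\frac{(n+1)\Delta_{4,n+1}}{2\alpha}\le\frac1{2\alpha\sqrt{2\mu_4}}<0.31 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
\emph{Step 1}. (The first four orders). Let $\psi_m:=\phi_m-\phi_{m+1}\ge0$. By Lemma \ref{lem:phi}, the norms of $\phi_2,\phi_3,\phi_4,\phi_5$ are at most $0.639$, $0.563$, $0.517$, $0.486$, and those of $\psi_2,\psi_3,\psi_4$ are at most $0.109$, $0.065$, $0.045$. From \eqref{eq:table}, with errors below $10^{-4}$ in each coefficient,
\begin{align*}
f_2&=0.4109\,\psi_2-0.2462\,\phi_3,\\
f_3&=0.2697\,\psi_3-(0.0115\,\psi_2+0.0606\,\phi_4),\\
f_4&=0.1201\,\psi_4-(0.0053\,\psi_2+0.0034\,\psi_3+0.0124\,\phi_5).
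\end{align*}
We use $\|f-g\|^2\le\|f\|^2+\|g\|^2$ for $f,g\ge0$, together with \eqref{eq:h01} and \eqref{eq:energy}. This gives the following upper bounds, where $q_j:=\sum_{k=5-j}^5|Q_k|$ and $p_j:=\sum_{k=5-j}^4|P_k|$:
\begin{equation}\label{eq:table2}
\begin{array}{c|ccccc}
j&0&1&2&3&4\\ \hline
\nu_j&&0.537&0.146&0.038&0.009\\
\|h_j\|&0.639&0.179&0.037&0.008&0.002\\
\|h_j'\|&0.946&0.156&0.037&0.009&0.002\\
q_j&0.004&0.024&0.111&0.405&1.245\\
p_j&0&0.003&0.013&0.042&0.042
\end{array}
\end{equation}

\emph{Step 2}. (Induction). Let $x_4=y_4=0$ and, for $N\ge5$,
\[
x_N:=\sum_{n=5}^N(n+1)|\beta_n|R_0^n,\qquad y_N:=\sum_{n=5}^N\nu_nR_0^n .
\]
For $0\le j\le4$ we have
\begin{equation}\label{eq:tails}
\sum_{k=5-j}^{N}|Q_k|R_0^k\le R_0^5(q_j+x_{N-1}),\qquad \sum_{k=5-j}^{N}|P_k|R_0^k\le R_0^5(p_j+x_N).
\end{equation}
Put $x:=0.06$ and $y:=0.2$, and assume $x_{N-1}\le x$ and $y_{N-1}\le y$. Multiply \eqref{eq:beta} by $R_0^n$ and sum over $5\le n\le N$. Only those $P_k$ and $\nu_k$ with $k<N$ occur. By \eqref{eq:tails} and \eqref{eq:table2},
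\begin{align*}
R_0^{-9}x_N&\le0.42(q_0+x)+0.075\sum_{j=1}^4\nu_j(q_j+x)+0.31\sum_{j=2}^4\nu_j(p_j+x)\\
&\qquad+y\big[0.042(q_4+x)+0.31(p_4+x)\big]\\
&\le0.008+0.54\,x+0.066\,y+0.36\,xy<0.058 .
\end{align*}
Since $R_0^9<1.03$, we get $x_N\le x$. Next, the definition of $f_n$ gives
\[
\nu_n\le\sum_{j=0}^{n-1}\big(|Q_{n-j}|\,\|h_j\|+|P_{n-j}|\,\|h_j'\|\big).
\]
We sum in the same way, using $x_N\le x$ and, for $j\ge5$, the bounds \eqref{eq:energy}:
\begin{align*}
R_0^{-9}y_N&\le\sum_{j=0}^4\big[\|h_j\|(q_j+x)+\|h_j'\|(p_j+x)\big]+y\Big[\frac{q_4+x}{7}+\frac{p_4+x}{2\sqrt7}\Big]\\
&\le0.02+2.02\,x+0.19\,y+0.34\,xy<0.184 .
\end{align*}
Thus $y_N\le y$. This closes the induction and proves \eqref{eq:conv}.
\end{proof}

The series for the value function converges on the same disc.

\begin{proposition}\label{prop:V}
For all $r<R$ and $M>0$, the series $V$ converges absolutely and uniformly on $\{(\eps,z)\in\CC^2:|\eps|\le r,\ \operatorname{Re}z\le M\}$. On this set $V-1$ and $\partial_zV$ are $O(|\eps|)$, uniformly in $z$.
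\end{proposition}

\begin{proof}
Let $G:=V-\e^{\eps z}$ and
\begin{equation}\label{eq:g}
g(\eta,\zeta):=(2\zeta-\eta)\e^{\eta\zeta}.
\end{equation}
As formal series, $(\cE-\cA)G=-\eps g(\eps,z)$, and both $G$ and $\partial_zG$ vanish at $z=B(\eps)$. Fix $n\ge2$ and let $\chi(z):=F_n(-z)$, so that $\cA\chi=n\chi$. Integration by parts gives the formal identity
\[
(\cE-n)\int_0^{B}G\chi\,\e^{-z^2/2}\ud z=-\big(\chi\,\partial_zG-\chi'G\big)\big|_{z=0}-\eps\int_0^{B}g(\eps,z)\chi\,\e^{-z^2/2}\ud z .
\]
The coefficient of $\eps^n$ on the left is zero. Hence
\begin{equation}\label{eq:an}
\frac{2F_n(0)F_{n+1}(0)}{F_n(\alpha)}\,a_n=-[\eps^{n-1}]\int_0^{B(\eps)}g(\eps,z)F_n(-z)\e^{-z^2/2}\,\ud z .
\end{equation}
The integral on the right is holomorphic in $|\eps|<R$.

Let $\ell_n:=F_{n+1}/F_n=F_n'/F_n$ on $\R$. The Cauchy--Schwarz inequality gives $\ell_n\le\ell_{n+1}$. So $\ell_n^2\le z\ell_n+n$ by \eqref{eq:F}, and $\ell_n(z)\le z+\sqrt n$ for $z\ge0$. It follows that $F_{n+1}(0)\ge\ell_1(0)F_n(0)$ and
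\[
|F_n(z)|\le F_n(M)\le F_n(0)\,\e^{M(M+\sqrt n)},\qquad \operatorname{Re}z\le M.
\]
Take $r'\in(r,R)$ and enlarge $M$ so that $|B|\le M$ on $|\eps|=r'$. Cauchy's estimate in \eqref{eq:an} then gives
\[
|a_n\phi_n(z)|\le C(r')^{-n}\e^{2M\sqrt n},\qquad\operatorname{Re}z\le M,
\]
with $C$ independent of $n$. This proves the claims about $V$. As $M$ is arbitrary, the claim about $\partial_zV$ follows from Cauchy's estimate in $z$.
\end{proof}

\section{The optimal boundary and the value function}\label{sec:ver}

By Section \ref{sec:conv}, the relations $\cE V=\cA V$, \eqref{eq:fit} and \eqref{eq:Vzz} are identities between holomorphic functions for $|\eps|<R$. We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $a_1=\beta_0=\alpha$ and let the other coefficients be given by \eqref{eq:rec}. Suppose that $0<T-t<R^2$, which holds for every $t\in[0,1)$ when $T=1$. Then
\begin{equation}\label{eq:bmain}
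b(t)=\sum_{n\ge0}\beta_n(T-t)^{\frac{n+1}2}
\end{equation}
and
\begin{equation}\label{eq:vmain}
v(t,x)=\begin{cases}\displaystyle 1+\sum_{n\ge1}a_n(T-t)^{\frac n2}\,\phi_n\Big(\frac{x}{\sqrt{T-t}}\Big),&x<b(t),\\[6pt] \e^x,&x\ge b(t).\end{cases}
\end{equation}
Both series converge absolutely. If $T-t\le1$ and $N\ge4$, then
\begin{equation}\label{eq:err}
\Big|b(t)-\sum_{n=0}^N\beta_n(T-t)^{\frac{n+1}2}\Big|\le\frac{0.06}{(N+2)R_0^{N+1}}\,(T-t)^{\frac{N+2}2}.
\end{equation}
\end{theorem}

\begin{proof}
The problem depends on $t$ and $T$ only through $T-t$, so we may assume $T<R^2$. With $\eps=\sqrt{T-t}$, set $\hat b(t):=\eps B(\eps)$ and $w(t,x):=V(\eps,x/\eps)$. Let $\hat v$ equal $w$ for $x<\hat b(t)$ and $\e^x$ otherwise. Under $\P_{t,x}$ let $\hat\tau:=\inf\{u\ge t:X_u\ge\hat b(u)\}$. Since $X_T=\hat b(T)=0$, we have $\hat\tau\le T$.

\emph{Step 1}. (Two martingales). Both $V$ and $\eps\partial_zV$ are annihilated by $\cA-\cE$. By \eqref{eq:gen}, both $w$ and $(T-t)\partial_xw$ are annihilated by $\partial_t+\cL$. By Proposition \ref{prop:V} they are bounded on $\{x\le\hat b(t)\}$, and as $t\to T$ they tend uniformly on this set to $1$ and $0$, respectively. For $x\le\hat b(t)$, It\^o's formula, bounded convergence and \eqref{eq:fit} give
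\begin{equation}\label{eq:mart}
w(t,x)=\E_{t,x}\big[\e^{X_{\hat\tau}}\big],\qquad \partial_xw(t,x)=\E_{t,x}\Big[\frac{T-\hat\tau}{T-t}\,\e^{X_{\hat\tau}}\Big].
\end{equation}
(The second formula is the analogue for $w$ of \cite[Lemma 5.1]{DM}.) In particular $\hat v\le v$.

\emph{Step 2}. (Domination of the gain). If $x<\hat b(t)$ then $\hat\tau>t$, and \eqref{eq:mart} gives $\partial_xw<w$. So $\e^{-x}w(t,x)$ is strictly decreasing on $(-\infty,\hat b(t)]$ and equals one at $\hat b(t)$. Hence
\begin{equation}\label{eq:dom}
w(t,x)>\e^x,\qquad x<\hat b(t).
\end{equation}
The function $w-\e^x$ and its $x$-derivative vanish at $\hat b(t)$, so its second $x$-derivative there is non-negative. By \eqref{eq:Vzz} this says that $2B(\eps)\ge\eps$, that is, $\hat b(t)\ge(T-t)/2$.

\emph{Step 3}. (Optimality). By \eqref{eq:fit}, $\hat v\in C^1([0,T)\times\R)$, and $\hat v$ is smooth up to the smooth curve $\hat b$ from either side. Thus It\^o's formula applies without a local time term. Off the curve, Step 2 gives
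\[
(\partial_t+\cL)\hat v(t,x)=\ind_{\{x>\hat b(t)\}}\,\e^x\Big(\frac12-\frac{x}{T-t}\Big)\le0 .
\]
So $\hat v(u,X_u)$ is a non-negative supermartingale on $[t,T)$, and it dominates $\e^{X_u}$. For any stopping time $\tau$ and $T_k\uparrow T$, Fatou's lemma yields
\[
\E_{t,x}\big[\e^{X_\tau}\big]\le\liminf_{k\to\infty}\E_{t,x}\big[\hat v(\tau\wedge T_k,X_{\tau\wedge T_k})\big]\le\hat v(t,x).
\]
Therefore $v=\hat v$, and $b=\hat b$ by \eqref{eq:dom}. The bound \eqref{eq:err} follows from \eqref{eq:conv}.
\end{proof}

\section{Analyticity of the optimal boundary for every pinning time}\label{sec:global}

Theorem \ref{thm:main} says that $B_*=B$ on $(0,R)$, so we set $B_*(0):=\alpha$. In this section we show that the coefficients $\beta_n$ determine $B_*$ on the whole half-line.

\begin{theorem}\label{thm:global}
The function $B_*$ is real analytic on $[0,\infty)$ and $0\le B_*'\le\frac12$. For every $T>0$, uniformly in $t\in[0,T]$,
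\begin{equation}\label{eq:ML}
b(t)=\lim_{\delta\downarrow0}\sum_{n\ge0}\frac{\beta_n}{\Gamma(1+\delta n)}\,(T-t)^{\frac{n+1}2}.
\end{equation}
Moreover, $b$ is real analytic and strictly decreasing on $[0,T)$, with
\begin{equation}\label{eq:slope}
\frac{\alpha}{2\sqrt{T-t}}\le-b'(t)\le\frac{\alpha}{2\sqrt{T-t}}+\frac12 .
\end{equation}
\end{theorem}

The proof follows three lemmas. We will use that, by It\^o's formula, $\e^{\eps\xi^z_u}-\int_0^uH_r\,\ud r$ is a martingale on $[0,1]$, where
\[
H_u:=\eps\Big(\frac\eps2-\frac{\xi^z_u}{1-u}\Big)\e^{\eps\xi^z_u},\qquad \E|H_u|=O\big((1-u)^{-1/2}\big).
\]

\begin{lemma}\label{lem:lip}
The function $B_*$ is finite and non-decreasing. The function $\eps\mapsto B_*(\eps)-\eps/2$ is non-increasing and strictly positive.
\end{lemma}

\begin{proof}
Let $0<\eps<\eps'$. If $\E[\e^{\eps(\xi^z_\tau-z)}]>1$, then Jensen's inequality gives the same with $\eps'$. So $B_*(\eps)\le B_*(\eps')$.

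For $z=y+\eps/2$ we have $\xi^z_u=\xi^y_u+\eps(1-u)/2$. Hence $\E[\e^{\eps\xi^z_\tau}]-\e^{\eps z}=\eps\e^{\eps^2/2}J_\eps(\tau)$, where
\[
J_\eps(\tau):=\E\int_0^\tau\e^{-\eps^2u/2}\,\frac{-\xi^y_u\,\e^{\eps\xi^y_u}}{1-u}\,\ud u .
\]
Thus $y\ge B_*(\eps)-\eps/2$ if and only if $J_\eps(\tau)\le0$ for all $\tau$. Put $c:=(\eps'^2-\eps^2)/2$. Since $-x\e^{\eps'x}\le-x\e^{\eps x}$ for all $x\in\R$ and $\e^{-cu}=\int_u^\infty c\e^{-cr}\ud r$, we get
\[
J_{\eps'}(\tau)\le\int_0^\infty c\,\e^{-cr}J_\eps(\tau\wedge r)\,\ud r .
\]
It follows that $B_*(\eps')-\eps'/2\le B_*(\eps)-\eps/2$. As $B_*$ is finite near zero, it is finite everywhere.

For strict positivity take $y=0$. The Gaussian martingale $M_u:=\xi^0_u/(1-u)$ has variance $u/(1-u)$. For small $\delta>0$ let $\tau:=\inf\{u:M_u=\delta\}\wedge\delta^2$. Then
\[
-\E\int_0^\tau M_u\,\ud u=\E\big[(\delta^2-\tau)M_\tau\big]=\delta\,\E[\delta^2-\tau]\ge\frac{\delta^3}2\P(M_{\delta^2/2}\ge\delta)\ge\frac{\delta^3}2\Phi(-\sqrt2).
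\]
By the Cauchy--Schwarz inequality, the left-hand side differs from $J_\eps(\tau)$ by $O(\delta^4)$. So $J_\eps(\tau)>0$ for small $\delta$.
\end{proof}

The next lemma is the representation of \cite[Section 5.1]{DM} in our variables. Together with \eqref{eq:ML}, it gives the value function for every $T$ by quadrature. For $\rho\in(0,1)$, and with $g$ as in \eqref{eq:g}, write
\[
\sigma:=\sqrt{1-\rho^2},\qquad d:=\frac{c-\rho z}{\sigma},\qquad I(\rho;\eps,z,c):=\int_{-\infty}^dg(\eps\rho,\rho z+\sigma\omega)\varphi(\omega)\,\ud\omega .
\]

\begin{lemma}\label{lem:repr}
For all $\eps>0$ and $z\in\R$,
\begin{equation}\label{eq:repr}
U(\eps,z)=\e^{\eps z}-\eps\int_0^1I\big(\rho;\eps,z,B_*(\eps\rho)\big)\,\ud\rho .
\end{equation}
\end{lemma}

\begin{proof}
We use the local time argument of Jacka \cite{jacka}. Write $\rho=\sqrt{1-u}$. The Snell envelope of $\e^{\eps\xi^z}$ is $S_u=U(\eps\rho,\xi^z_u/\rho)$, with $S_1=1$. It is a continuous supermartingale of class (D); continuity at $u=1$ follows from $1\le S_u\le\e^{\eps|\xi^z_u|}\E[\exp(\eps\rho\sup_r\xi^0_r)]$. Let $D:=S-\e^{\eps\xi^z}\ge0$. The increasing process $\Lambda$ in the Doob--Meyer decomposition of $S$ is continuous and grows only on $\{D=0\}$ (see \cite[Appendix D]{KS}).

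By Tanaka's formula, the local time $L^0$ of $D$ at zero satisfies
\[
0\le\tfrac12\,\ud L^0_u=-\ind_{\{D_u=0\}}(\ud\Lambda_u+H_u\ud u).
\]
So $\Lambda$ is absolutely continuous. On the open set of times where $\xi^z_u>\rho B_*(\eps\rho)$ we have $D=0$, and thus $\ud\Lambda_u=-H_u\ud u$. The times where $\xi^z_u=\rho B_*(\eps\rho)$ form a Lebesgue null set almost surely. Since $D_1=0$, we conclude that
\[
D_0=\E\Big[\Lambda_1+\int_0^1H_u\,\ud u\Big]=\int_0^1\E\big[H_u\ind_{\{\xi^z_u<\rho B_*(\eps\rho)\}}\big]\ud u .
\]
The variable $\xi^z_u/\rho$ is normal with mean $\rho z$ and variance $\sigma^2$. Changing variable from $u$ to $\rho$ gives \eqref{eq:repr}.
\end{proof}

Next we derive an equation of the second kind for $B_*'$. The method is the classical one based on the jump relation for heat potentials (cf.\ \cite{vM}). By Lemma \ref{lem:lip}, $B_*$ is Lipschitz. Hence
\begin{equation}\label{eq:gamma}
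\gamma(\eps,\rho):=\frac{B_*(\eps\rho)-\rho B_*(\eps)}{\sigma^2}=\frac1{1+\rho}\Big(B_*(\eps)-\frac{\eps}{1-\rho}\int_\rho^1B_*'(\eps r)\,\ud r\Big)
\end{equation}
is bounded in $\rho$, locally uniformly in $\eps$.

\begin{lemma}\label{lem:volt}
We have $B_*\in C^1([0,\infty))$. There are continuous functions $N_0,N_1$ on $[0,1]\times\CC^3$, entire in the last three variables, such that for all $\eps>0$
\begin{equation}\label{eq:volt}
B_*'(\eps)=\frac1{g(\eps,B_*(\eps))}\int_0^1\big[N_0+N_1\,B_*'(\eps\rho)\big]\frac{\ud\rho}{\sigma},
\end{equation}
where $N_0$ and $N_1$ are evaluated at $(\rho;\eps,B_*(\eps),\gamma(\eps,\rho))$.
\end{lemma}

\begin{proof}
Let $K:=\partial_zI$, that is,
\[
K=-\frac\rho\sigma\,g(\eps\rho,c)\varphi(d)+\rho\int_{-\infty}^d\partial_\zeta g(\eps\rho,\rho z+\sigma\omega)\varphi(\omega)\,\ud\omega .
\]
Differentiation gives
\begin{equation}\label{eq:K}
\partial_cK=\frac{\rho}{\sigma^2}\,g(\eps\rho,c)\,\varphi(d)\,d,\qquad \partial_zK=-\rho\,\partial_cK+O(1/\sigma),
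\end{equation}
while $K$ and $\partial_\eps K$ are $O(1/\sigma)$. These bounds are locally uniform in $(\eps,z,c)$, and $1/\sigma$ is integrable on $(0,1)$. Since $U=\e^{\eps z}$ for $z\ge B_*(\eps)$, Lemma \ref{lem:repr} implies
\begin{equation}\label{eq:K0}
\int_0^1K\big(\rho;\eps,z,B_*(\eps\rho)\big)\,\ud\rho=0,\qquad z\ge B_*(\eps).
\end{equation}

\emph{Step 1}. (Jump relation). Take $c=B_*(\eps\rho)$ and $z=B_*(\eps)+\delta$, so that $d=\sigma\gamma-\rho\delta/\sigma$. For $\delta>0$ the factor $\varphi(d)$ decays faster than any power of $\sigma$ as $\rho\to1$. We may therefore differentiate \eqref{eq:K0} in $z$, and $\int_0^1\partial_zK\,\ud\rho=0$. By \eqref{eq:K},
\[
\partial_zK=\frac{\rho^3\delta}{\sigma^3}\,g(\eps\rho,c)\varphi(d)+O(1/\sigma),
\]
where the remainder is continuous in $\delta\in[0,1]$ and its bound is uniform in $\delta$. With the substitution $\omega=\rho\delta/\sigma$, the integral of the first term becomes
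\[
\int_0^\infty\rho^3g\big(\eps\rho,B_*(\eps\rho)\big)\varphi(\sigma\gamma-\omega)\,\ud\omega .
\]
For fixed $\omega$ we have $\rho\to1$ as $\delta\downarrow0$, so this tends to $\frac12g(\eps,B_*(\eps))$ by dominated convergence. Hence
\begin{equation}\label{eq:jump}
\int_0^1\partial_zK\big(\rho;\eps,B_*(\eps),B_*(\eps\rho)\big)\,\ud\rho=-\tfrac12\,g(\eps,B_*(\eps)).
\end{equation}

\emph{Step 2}. (Differentiation along the boundary). Take $z=B_*(\eps)$ in \eqref{eq:K0}, so that $d=\sigma\gamma$. By \eqref{eq:K}, the integrand is locally Lipschitz in $\eps$ with constant $O(1/\sigma)$. Fubini's theorem and \eqref{eq:jump} give, for almost every $\eps$,
\[
\tfrac12\,g(\eps,B_*(\eps))\,B_*'(\eps)=\int_0^1\big[\partial_\eps K+\rho\,\partial_cK\,B_*'(\eps\rho)\big]\ud\rho .
\]
Here $g(\eps,B_*(\eps))>0$ by Lemma \ref{lem:lip}. Set $N_0:=2\sigma\partial_\eps K$ and $N_1:=2\sigma\rho\,\partial_cK$, with $c=\rho z+\sigma^2\gamma$. Explicitly,
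\begin{align*}
N_0(\rho;\eps,z,\gamma)&=-2\rho^2\partial_\eta g(\eps\rho,c)\varphi(\sigma\gamma)+2\sigma\rho^2\int_{-\infty}^{\sigma\gamma}\partial_{\eta\zeta}g(\eps\rho,\rho z+\sigma\omega)\varphi(\omega)\,\ud\omega,\\
N_1(\rho;\eps,z,\gamma)&=2\rho^2\gamma\,g(\eps\rho,c)\varphi(\sigma\gamma).
\end{align*}
These functions have the required properties, and \eqref{eq:volt} holds almost everywhere. Its right-hand side is continuous in $\eps>0$, because $B_*'$ is bounded and dilations act continuously on $L^1$. So $B_*$ is $C^1$ and \eqref{eq:volt} holds everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Lemmas \ref{lem:lip} and \ref{lem:volt} give $0\le B_*'\le\frac12$. Then \eqref{eq:slope} follows from $-b'(t)=(B_*(\eps)+\eps B_*'(\eps))/(2\eps)$ and $B_*(0)=\alpha$.

\emph{Step 1}. (A fixed point problem with a complex parameter). We know that $B_*$ is analytic on $[0,R)$. It is enough to show that, if $B_*$ is analytic on $[0,L)$ for some $L\in(0,\infty)$, then it is analytic near $L$.

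Fix a small $\delta>0$ and let $\cK$ be the closed unit ball of $C([1-\delta,1];\CC)$. The function $B_*'$ extends holomorphically, with modulus at most one, to a complex neighbourhood of $[0,(1-\delta)L]$. Let $\lambda$ range over a disc centred at $L$, whose radius is at most one and small depending on $\delta$. Extend each $f\in\cK$ to $[0,1]$ by $f(u):=B_*'(\lambda u)$ for $u<1-\delta$. For $u\in[1-\delta,1]$ put
\[
z_f(u):=\alpha+\lambda\int_0^uf(r)\,\ud r,\qquad \gamma_f(u,\rho):=\frac1{1+\rho}\Big(z_f(u)-\frac{\lambda u}{1-\rho}\int_\rho^1f(ur)\,\ud r\Big),
\]
and
\[
(\cT_\lambda f)(u):=\frac1{g(\lambda u,z_f(u))}\int_0^1\big[N_0+N_1\,f(u\rho)\big]\frac{\ud\rho}\sigma,
\]
with $N_0,N_1$ evaluated at $(\rho;\lambda u,z_f(u),\gamma_f(u,\rho))$. These arguments stay in a compact set that depends only on $L$. If $\delta$ and the disc are small, then $(\lambda u,z_f(u))$ is close to $(L,B_*(L))$, uniformly in $f$ and $u$, and so $|g(\lambda u,z_f(u))|\ge\frac12g(L,B_*(L))>0$. The function $\cT_\lambda f$ is continuous by dominated convergence. For real $\lambda$, \eqref{eq:gamma} and \eqref{eq:volt} show that $u\mapsto B_*'(\lambda u)$ is a fixed point of $\cT_\lambda$ in $\cK$.

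\emph{Step 2}. (Contraction). Let $f,\tilde f\in\cK$. Their extensions agree on $[0,1-\delta)$. Hence each of $|z_f-z_{\tilde f}|$, $|\gamma_f-\gamma_{\tilde f}|$ and $|f(u\rho)-\tilde f(u\rho)|$ is at most a constant times $\|f-\tilde f\|_\infty\min\{1,\delta/(1-\rho)\}$. Therefore
\[
\|\cT_\lambda f-\cT_\lambda\tilde f\|_\infty\le C\|f-\tilde f\|_\infty\int_0^1\min\Big\{1,\frac\delta{1-\rho}\Big\}\frac{\ud\rho}{\sqrt{1-\rho}}\le4C\sqrt\delta\,\|f-\tilde f\|_\infty,
\]
where $C$ depends only on $L$. Fix $\delta$ so that $4C\sqrt\delta\le\frac14$.

Let $f_*(u):=B_*'(Lu)$, so that $\|f_*\|_\infty\le\frac12$. As $\lambda\to L$ we have $\cT_\lambda f_*\to\cT_Lf_*=f_*$ uniformly. After shrinking the disc, $\|\cT_\lambda f_*\|_\infty\le\frac58$, and then $\|\cT_\lambda f\|_\infty\le\frac58+\frac14\cdot\frac32=1$ for all $f\in\cK$. So $\cT_\lambda$ is a contraction of $\cK$. The iterates $(\cT_\lambda^kf_*)(u)$ are holomorphic in $\lambda$ and converge, uniformly in $(\lambda,u)$, to the unique fixed point. At $u=1$ the limit is a holomorphic function of $\lambda$ that equals $B_*'(\lambda)$ for real $\lambda$. Thus $B_*$ is analytic near $L$.

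\emph{Step 3}. (Summation). This is Mittag-Leffler's classical argument (see \cite{hardy}). The function $B_*$ has a bounded holomorphic extension to the union of a small disc centred at zero and a sector $\{|\eps|<2\sqrt T,\ |\arg\eps|<\vartheta\}$, for some $\vartheta>0$. Let $\mathcal H$ be the Hankel contour formed by the unit circle and the two sides of $(-\infty,-1]$. For small $|\eps|$, Hankel's formula for $1/\Gamma$ gives
\[
\sum_{n\ge0}\frac{\beta_n\eps^n}{\Gamma(1+\delta n)}=\frac1{2\pi i}\int_{\mathcal H}\e^{\omega}B_*(\eps\omega^{-\delta})\frac{\ud\omega}\omega .
\]
The left-hand side is entire. If $\pi\delta<\vartheta$, the right-hand side is holomorphic near $[0,\sqrt T]$, so the identity holds on this interval. As $\delta\downarrow0$, the right-hand side tends to $B_*(\eps)$ uniformly there, by dominated convergence. This proves \eqref{eq:ML}.
\end{proof}

\subsection{The boundary far from the pinning time}
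Lemma \ref{lem:lip} gives $0<b(t)-\frac12(T-t)\le\alpha\sqrt{T-t}$ for $t<T$. In fact this difference has a finite limit.

\begin{proposition}\label{prop:asym}
As $T-t\to\infty$ we have $b(t)-\frac12(T-t)\to\frac12$.
\end{proposition}

\begin{proof}
Let $s=T-t$ and $k(y):=-y\e^y$. Let $Y_u:=(s-u)\big(y/s+\int_0^u(s-r)^{-1}\ud W_r\big)$ be the bridge of length $s$ started at $y$. As in Lemma \ref{lem:lip},
\[
\Theta(s,y):=s\,\e^{-s/2}\big(v(t,y+s/2)-\e^{y+s/2}\big)=\sup_{\tau\le s}\E\int_0^\tau\frac{s}{s-u}\,\e^{-u/2}k(Y_u)\,\ud u .
\]
Note that $\Theta(s,y)>0$ exactly when $y<b(t)-s/2$.

\emph{Step 1}. (Lower bound). The bounded $C^1$ function $\Theta_\infty(y):=\frac12\e^y((\frac12-y)^+)^2$ satisfies $\frac12\Theta_\infty''-\frac12\Theta_\infty+k\le0$ for $y\ne\frac12$, with equality for $y<\frac12$. By It\^o's formula,
\[
\Theta_\infty(y)=\sup_\tau\E\int_0^\tau\e^{-u/2}k(y+W_u)\,\ud u .
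\]
For $y\ge0$ we have $\E[k^+(Y_u)]\le\min\{1,\E[Y_u^-]\}\le\min\{1,\sqrt{s-u}\}$. So the restriction $\tau\le M$ lowers either supremum by at most $4\e^{-M/2}+2s^{3/2}\e^{-s/4}$. For fixed $M$, as $s\to\infty$, the first integrand converges to the second in $L^1([0,M]\times\Omega)$, locally uniformly in $y$. Hence $\Theta(s,\cdot)\to\Theta_\infty$ locally uniformly on $[0,\infty)$. In particular $\liminf(b(t)-s/2)\ge\frac12$.

\emph{Step 2}. (Upper bound). Let $y=\frac12+\delta$ with $\delta>0$, and let $s\ge2$. Put $\tau_1:=\inf\{u:|Y_u-y|=\delta\}\wedge1$. Up to $\tau_1$ the integrand in $\Theta$ is at most $-\frac12$. By Step 1, $\Theta(s-\tau_1,Y_{\tau_1})\le\eta(s)$ for a deterministic $\eta(s)\to0$. By the strong Markov property, the payoff of any $\tau$ is at most
\[
-\tfrac12\E[\tau\wedge\tau_1]+2\eta(s)\,\P(\tau>\tau_1).
\]
The drift of $Y$ is bounded up to $\tau_1$, uniformly in $s$. So It\^o's formula gives
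\[
\P(\tau>\tau_1)\le\E\big[\tau\wedge\tau_1+\delta^{-2}(Y_{\tau\wedge\tau_1}-y)^2\big]\le C\,\E[\tau\wedge\tau_1],
\]
with $C$ depending only on $\delta$. Thus $\Theta(s,y)=0$ for large $s$, and $\limsup(b(t)-s/2)\le\frac12+\delta$.
\end{proof}

\section{Numerical results}\label{sec:num}

Take $T=1$ and write $s=1-t$. By \eqref{eq:table}, the first five terms of \eqref{eq:bmain} are
\[
b(t)\approx0.839924\,s^{1/2}+0.147264\,s+0.028763\,s^{3/2}+0.005116\,s^2+0.000683\,s^{5/2}.
\]
By \eqref{eq:err}, the omitted terms sum to at most $0.01\,s^3$ in absolute value on all of $[0,1]$. At $t=0$ the five terms add up to $1.02175$, so that $1.011<b(0)<1.032$. For the value function, \eqref{eq:rec} gives
\[
a_1=\alpha,\quad a_2=\frac{\alpha^2}2,\quad a_3=\frac{\alpha(3-4\alpha^2+3\alpha^4)}{12},\quad a_4\approx0.03369,\quad a_5\approx0.00873 .
\]
The value of the original problem of Ernst and Shepp is
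\[
v(0,0)=1+\sum_{n\ge1}a_n\frac{2^{n/2-1}\,\Gamma(n/2)}{F_n(\alpha)},
\]
and truncation after $n=5$ gives $1.5058$.

\begin{remark}
The curve fitted in \cite{DM} has the form $A(1-\exp(C\sqrt{T-t}))$. If it were exact, we would have $3\beta_0\beta_2=2\beta_1^2$. But $3\beta_0\beta_2=0.072\ldots$ and $2\beta_1^2=0.043\ldots$. So no choice of $A$ and $C$ gives the optimal boundary, for any $T>0$.
\end{remark}

\begin{remark}
As a function of $s=T-t\in(0,\infty)$, the difference $b(t)-s/2$ exceeds $0.51$ at $s=1$ and tends to $\frac12$ by Proposition \ref{prop:asym}. A concave function with a finite limit at infinity is non-decreasing. Hence $b$ is not concave on $[0,T]$ once $T$ is large enough.
\end{remark}

\begin{remark}
We have not determined $R$, and the bound $R\ge1.003$ is not sharp. For $T-t\ge R^2$ we assert \eqref{eq:ML} and \eqref{eq:repr}, but not ordinary convergence of the series in Theorem \ref{thm:main}.
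\end{remark}

\begin{thebibliography}{99}

\bibitem{ang} S.~B.~Angenent. Nonlinear analytic semiflows. \emph{Proc. Roy. Soc. Edinburgh Sect. A}, 115:91--107, 1990.

\bibitem{ADG} A.~Azze, B.~D'Auria and E.~Garc\'ia-Portugu\'es. Optimal stopping of an Ornstein--Uhlenbeck bridge. \emph{Stochastic Process. Appl.}, 172:104342, 2024.

\bibitem{CF} S.~Christensen and S.~Fischer. A new integral equation for Brownian stopping problems with finite time horizon. arXiv:2110.02655.

\bibitem{DF} B.~D'Auria and A.~Ferriero. Optimal stopping times for a class of It\^o diffusion bridges. arXiv:1909.02916.

\bibitem{DL} T.~De Angelis and D.~Lamberton. A probabilistic approach to continuous differentiability of optimal stopping boundaries. arXiv:2405.16636.

\bibitem{DM} T.~De Angelis and A.~Milazzo. Optimal stopping for the exponential of a Brownian bridge. \emph{J. Appl. Probab.}, 57(1):361--384, 2020. Numbering refers to the preprint arXiv:1904.00075.

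\bibitem{DS} T.~De Angelis and G.~Stabile. On Lipschitz continuous optimal stopping boundaries. \emph{SIAM J. Control Optim.}, 57:402--436, 2019.

\bibitem{EW} E.~Ekstr\"om and H.~Wanntorp. Optimal stopping of a Brownian bridge. \emph{J. Appl. Probab.}, 46:170--180, 2009.

\bibitem{ES} P.~A.~Ernst and L.~A.~Shepp. Revisiting a theorem of L.~A.~Shepp on optimal stopping. \emph{Commun. Stoch. Anal.}, 9(3):419--423, 2015.

\bibitem{F75} A.~Friedman. Parabolic variational inequalities in one space dimension and smoothness of the free boundary. \emph{J. Funct. Anal.}, 18:151--176, 1975.

\bibitem{F76} A.~Friedman. Analyticity of the free boundary for the Stefan problem. \emph{Arch. Rational Mech. Anal.}, 61:97--125, 1976.

\bibitem{hardy} G.~H.~Hardy. \emph{Divergent Series}. Clarendon Press, Oxford, 1949.

\bibitem{HL} D.~Hobson and J.~Liu. Optimal stopping of a Brownian excursion and an $\alpha$-dimensional Bessel bridge. arXiv:2504.19741.

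\bibitem{jacka} S.~D.~Jacka. Local times, optimal stopping and semimartingales. \emph{Ann. Probab.}, 21:329--339, 1993.

\bibitem{KS} I.~Karatzas and S.~E.~Shreve. \emph{Methods of Mathematical Finance}. Springer, New York, 1998.

\bibitem{shepp} L.~A.~Shepp. Explicit solutions to some problems of optimal stopping. \emph{Ann. Math. Statist.}, 40:993--1010, 1969.

\bibitem{tao} L.~N.~Tao. Free boundary problems with radiation boundary conditions. \emph{Quart. Appl. Math.}, 37:1--10, 1979.

\bibitem{vM} P.~van Moerbeke. On optimal stopping and free boundary problems. \emph{Arch. Rational Mech. Anal.}, 60:101--148, 1976.

\end{thebibliography}

\end{document}
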